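# Vorton Instability under Arbitrarily Weak Absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every circular vorton with a neutral condensate has an exponentially growing mode as soon as its vortex field is subject to any friction. This holds for all radii, charges and winding numbers, for a global or gauged vortex field, and for a class of potentials containing Witten's and its modified form. In the global model the friction may be an absorbing layer, however weak and distant, and the instability is also nonlinear. With no friction at all, a global vorton is unstable unless it has an accidental bound state inside the Goldstone continuum. We also give an explicit criterion under which elliptical perturbations are unstable in the same sense.

PACS: 11.27.+d; 98.80.Cq

## 1 Introduction

Cosmic strings can carry a condensate [1], and a closed loop of such string can be held open by the angular momentum of its charge carriers [2]. The cosmological role of these vortons depends on whether they persist indefinitely.

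The published evidence in field theory is numerical. Lemperiere and Shellard [3] found that global vortons with a modified interaction survive elliptical perturbations in a reflecting box. They noticed friction effects in their longest runs, and left the case of absorbing boundaries open. Stationary solutions were later constructed in [4, 5], and the thin ones of [5] proved unstable. Garaud, Radu and Volkov [6] found thick vortons of unit winding that survive. The strongest evidence is due to Battye, Cotterill and Pearson [7]. With a gauged vortex field and a neutral condensate, they evolved a vorton of winding 50 which oscillates stably, as predicted by the thin string theory of [8].

Here we treat the exact field equations, and show that the stability seen in [3, 6, 7] cannot survive any loss of energy through friction on the vortex field. Every vorton of these models is a saddle point of the energy, so at best it is stabilised gyroscopically, like a spinning top. We prove that absorption always destroys this stabilisation. No thin string approximation is made.

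Two classical ideas are used. One is to average a second variation over the conformal vector fields of a sphere [9], which we do on concentric spheres. The other is the Kelvin–Tait–Chetaev principle that damping destabilises a saddle [10]. Its radiative form is known for rotating stars [11] and, under spectral hypotheses, for Schrödinger vortices [12]. Here it has to be established with no spectral gap, an unknown set of zero modes, and damping that acts on only one field, possibly in a small region.

Section 2 sets up the model. Section 3 constructs deformations of negative energy, and section 4 turns them into growing solutions.

## 2 The framework

We consider

$$\mathcal L=|D_\mu\phi|^2+|\partial_\mu\sigma|^2-\tfrac12F_{\mu\nu}F^{\mu\nu}-V(|\phi|^2,|\sigma|^2),\qquad D=\partial-igA. \tag{1}$$

The normalisation of $A$ is chosen to simplify formulae. In the global model $g=0$ and $A$ is omitted. Subscripts on $V$ denote derivatives with respect to its two arguments. We assume that:

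- $V$ is smooth;
- $V=V_1=0$, $V_{11}>0$ and $V_2=m_\sigma^2>0$ at the vacuum $(\eta^2,0)$;
- $V_{12}\ne0$ when both arguments are positive.

This covers the interactions $\beta|\phi|^2|\sigma|^2$ of [1] and $\beta'|\phi|^6|\sigma|^2$ of [3].

In temporal gauge, with a friction coefficient $\gamma\ge0$, the equations are

$$\begin{aligned}\phi_{tt}+\gamma\phi_t&=D^2\phi-V_1\phi,\qquad \sigma_{tt}=\Delta\sigma-V_2\sigma,\\ A_{tt}+\gamma A_t&=-\nabla\times\nabla\times A+g\,\mathrm{Im}(\bar\phi D\phi).\end{aligned}\tag{2}$$

We use cylindrical coordinates $(r,\theta,z)$, and $\rho$ is the spherical radius. For $g=0$, $\gamma(r,z)$ is any bounded continuous function. For $g>0$ it is a constant, so that Gauss's law is preserved. The friction conserves the charge $Q=\mathrm{Im}\int\bar\sigma\sigma_t$.

By a *vorton* we mean a smooth solution of the form

$$\phi=\phi(r,z),\qquad A=A_r(r,z)e_r+A_z(r,z)e_z,\qquad \sigma=s(r,z)e^{i(\omega t+N\theta)},\tag{3}$$

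with $N\neq0$, $s>0$ off the axis, and $\omega^2<m_\sigma^2$. We require the usual fall-off: $\sigma$ and its derivatives decay exponentially, and $\partial^k(\phi-\eta,A)=O(\rho^{-2-k})$ for $k\le2$. The $\phi$ equation then gives $V_1=O(\rho^{-4})$, and hence $|\phi|^2-\eta^2=O(\rho^{-4})$. Since $\phi$ and $A$ are static, a vorton solves (2) for every $\gamma$.

With the factor $e^{i\omega t}$ removed, $u=(\phi,\sigma,A)$ is a critical point of

$$\mathcal E=\int |D\phi|^2+|\nabla\sigma|^2+|\nabla\times A|^2+V-\omega^2|\sigma|^2 .$$

Let $\mathcal H_0$ be half its Hessian. A perturbation $w=(w_\phi,w_\sigma,a)$ obeys

$$w_{tt}+(\Gamma+G)w_t+\mathcal H_0w=0,\qquad \Gamma w=\gamma(w_\phi,0,a),\qquad Gw=(0,2i\omega w_\sigma,0).\tag{4}$$

We regard $w$ as a real vector, with $L^2$ product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$, and complexify it when looking for modes. The gyroscopic term $G$ is antisymmetric.

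Writing $w_\sigma=e^{iNθ}(p+iq)$, the condensate equations are

$$p_{tt}-2\omega q_t+Lp+\frac{2N}{r^2}q_\theta+2V_{22}s^2p+2V_{12}s\,\mathrm{Re}(\bar\phi w_\phi)=0,\tag{5}$$

$$q_{tt}+2\omega p_t+Lq-\frac{2N}{r^2}p_\theta=0,\tag{6}$$

where $L=-\Delta+N^2/r^2+V_2-\omega^2$. The condensate enters the remaining equations only through the term $2V_{12}\phi\,s\,p$ in the equation for $w_\phi$. Since $Ls=0$ and $s>0$, we have $\langle q,Lq\rangle=\int s^2|\nabla(q/s)|^2$. Thus $L\ge0$, and its kernel is spanned by $s$.

The problem splits into *sectors* $m$, in which $w_\phi,p,q$ and the cylindrical components of $a$ are proportional to $e^{im\theta}$. Sectors $m$ and $-m$ are complex conjugate.

For $g>0$ we fix the gauge in the standard way. Let $S\xi=(ig\xi\phi,0,\nabla\xi)$, so that $\mathcal H_0S=0$ and $S^*S=-\Delta+g^2|\phi|^2$ is positive and invertible. Put $\mathcal H=\mathcal H_0+SS^*$. For $g=0$ put $\mathcal H=\mathcal H_0$. This replacement is harmless for two reasons.

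- Adding a gauge mode to $w$ achieves $S^*w=0$ without changing its sector, $w_\sigma$, or $\langle w,\mathcal H_0w\rangle$. So negative directions of $\mathcal H_0$ give negative directions of $\mathcal H$.
- If $e^{\lambda t}w$ solves (4) with $\mathcal H$ in place of $\mathcal H_0$, then $(\lambda^2+\gamma\lambda+S^*S)S^*w=0$. For $\mathrm{Re}\,\lambda>0$ this forces $S^*w=0$, so the mode satisfies both (4) and Gauss's law.

With $\alpha_1=\mathrm{Re}(\bar\phi w_\phi)$ and $\alpha_2=sp$, an integration by parts gives

$$\begin{aligned}\langle w,\mathcal Hw\rangle=\int\,&|Dw_\phi|^2+|\nabla w_\sigma|^2+|\nabla a|^2+V_1|w_\phi|^2+(V_2-\omega^2)|w_\sigma|^2+2\sum_{i,j}V_{ij}\alpha_i\alpha_j\\&+g^2(\mathrm{Im}\,\bar\phi w_\phi)^2+g^2|\phi|^2|a|^2-4g\,a\cdot\mathrm{Im}(\bar w_\phi D\phi).\end{aligned}$$

By the fall-off conditions, for a large enough constant $C_0$,

$$\mathcal H=\mathcal H_+-K,\qquad K=C_0(1+\rho)^{-3},\qquad \langle w,\mathcal H_+w\rangle\ge c\,(\|\nabla w\|^2+\|w_\sigma\|^2).\tag{7}$$

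By Hardy's inequality and Rellich's theorem, $\langle w,Kw\rangle$ is compact with respect to $\|\nabla w\|^2$. The negative spectrum of $\mathcal H$ therefore consists of finitely many eigenvalues, and the spectral theorem gives

$$\langle w,\mathcal Hw\rangle\ge-C\|\mathcal Hw\|^2.\tag{8}$$

## 3 Stability analysis

We first show that a deformation of negative energy always exists.

**Lemma 1.** *For every vorton, $\langle w,\mathcal Hw\rangle<0$ for some $w\in H^1$ which either (a) lies in sector 1, or (b) lies in sector 0 and has $q=0$ and $\int sp=0$.*

*Proof.* Take spherical coordinates about a point of the axis, with unit radial vector $n$. As this point runs along the axis, $\int n_zs^2$ changes sign, so we can choose it to make

$$\int n_zs^2=0.\tag{9}$$

With indices $b,c$ referring to the unit sphere, the static equations are

$$\begin{aligned}(-D_\rho^2-2\rho^{-1}D_\rho+V_1)\phi&-\rho^{-2}D^bD_b\phi=0,\\ (-\partial_\rho^2-2\rho^{-1}\partial_\rho+V_2-\omega^2)\sigma&-\rho^{-2}\nabla^b\partial_b\sigma=0,\\ -g\,\mathrm{Im}(\bar\phi D_\rho\phi)&-\rho^{-2}\nabla^bF_{b\rho}=0,\\ -g\,\mathrm{Im}(\bar\phi D_c\phi)-\partial_\rho F_{\rho c}&-\rho^{-2}\nabla^bF_{bc}=0.\end{aligned}\tag{10}$$

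Let $\Sigma$ be the collection of the four last terms, those with the factor $-\rho^{-2}$. The fourth vanishes, because the magnetic field is azimuthal and so $F_{bc}=0$. Each of the other three is the divergence of a one-form on the sphere.

Let $\Phi$ be a conformal map of the sphere which multiplies the metric by $\Omega^2$, and apply it on every sphere $\rho=\text{const}$. The terms of (10) outside $\Sigma$ do not involve the metric of the sphere, so they commute with the pull-back $\Phi^*$. The condition $F_{bc}=0$ is preserved. In two dimensions, $\mathrm{div}\,\Phi^*\alpha=\Omega^2\Phi^*\mathrm{div}\,\alpha$ for any one-form $\alpha$. Hence the left side of (10), evaluated on $\Phi^*u$, equals $(\Omega^2-1)\Phi^*\Sigma$.

We differentiate this relation along the three conformal fields

$$Y_i=\rho\,(e_i-n_in),\qquad \mathrm{div}\,Y_i=-2n_i .$$

Up to a gauge mode, the variation of $u$ is $w_i=(Y_i\cdot D\phi,\;Y_i\cdot\nabla\sigma,\;Y_i^jF_{jk})$. We obtain

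$$\mathcal H_0w_i=-2n_i\Sigma.\tag{11}$$

The $w_i$ are Lipschitz and lie in $H^1$, and $\Sigma\in L^2$, so (11) also holds across the centre. Now $\sum_in_iY_i=0$, so $\sum_in_iw_i=0$ at every point. Therefore

$$2\langle w_x,\mathcal H_0w_x\rangle+\langle w_z,\mathcal H_0w_z\rangle=\sum_i\langle w_i,\mathcal H_0w_i\rangle=0,\tag{12}$$

where we used axial symmetry to equate the $x$ and $y$ terms.

Suppose $\langle w_x,\mathcal H_0w_x\rangle>0$. Then $w_z$ has negative energy. It lies in sector 0, has $q=0$, and satisfies $\int sp=\frac12\int Y_z\cdot\nabla s^2=\int n_zs^2=0$. This is case (b).

Otherwise $\langle w_x,\mathcal H_0w_x\rangle\le0$, with $w_x$ in sectors $\pm1$. If $\mathcal H_0$ were nonnegative there, we would have $\mathcal H_0w_x=0$, and so $\Sigma=0$. Then $\sigma$ would be harmonic, hence constant, on every sphere. This is impossible for $N\ne0$, so case (a) holds. ∎

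At fixed charge, the least kinetic energy is $Q^2/\int|\sigma|^2$. In both cases of the lemma $\int|\sigma|^2$ is unchanged to first order, so the second variation of the energy at fixed $Q$ equals that of $\mathcal E$. *No vorton is a local minimum of the energy at fixed charge.*

The deformations just found are not the elliptical ones ($m=2$) tested in [3], so we treat those next. Let $g=0$. For any $R\ge0$ define

$$\psi=\big[(r^2-z^2-R^2)\partial_r+2rz\,\partial_z\big](\phi,s),\qquad Z=\int z^2|\partial_zu|^2,\qquad \Xi=\int\frac{|\psi|^2}{r^2}.$$

The vector field defining $\psi$ vanishes on the circle $r=R$, $z=0$. Thus $Z$ and $\Xi$ measure the thickness of the ring.

**Lemma 2.** *Let $g=0$, $|N|\ge2$ and $m\ge2$. Then $\mathcal H$ has a negative direction in sector $m$ if*

$$24Z+(m^2-1)\,\Xi\le11N^2\int s^2.\tag{13}$$

*Proof.* Take the special conformal field $X=2x\,\mathbf x-(|\mathbf x|^2+R^2)e_x$ and put $w=X\cdot\nabla u$. Commuting $X\cdot\nabla$ with the Laplacian gives $\mathcal Hw=-4x\Delta u+2\partial_xu$. Since $w=O(\rho^{-1})$ and $\mathcal Hw=O(\rho^{-3})$, cutting $w$ off at a large radius changes $I=\int w\cdot\mathcal Hw$ arbitrarily little.

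Let $M_{jk}=\partial_ju\cdot\partial_ku$, in an orthonormal frame. Integration by parts gives

$$I=\int 6\,\partial_xu\cdot(X\cdot\nabla u)-(4x^2+2X_x)\,\mathrm{tr}M .$$

The $R^2$ term in $X$ only adds a translation zero mode to $w$, so we may evaluate $I$ at $R=0$. Averaging over $\theta$,

$$I=\int(r^2-z^2)(M_{rr}-2M_{zz})+6rzM_{rz}-(5r^2+z^2)M_{\theta\theta}.$$

The stress tensor is $2M$ plus a multiple of the identity. It is conserved and is $O(\rho^{-6})$. So $\int M_{jk}\partial_jY_k=0$ for every divergence-free cubic vector field $Y$. The choices $(Y_r,Y_z)=(r^3,-4r^2z)$ and $(-rz^2,\frac23z^3)$ give

$$\begin{aligned}I_1&=\int r^2(3M_{rr}+M_{\theta\theta}-4M_{zz})-8rzM_{rz}=0,\\ I_2&=\int z^2(2M_{zz}-M_{rr}-M_{\theta\theta})-2rzM_{rz}=0.\end{aligned}$$

Forming $I-\frac12I_1+5I_2$, and using $M_{\theta\theta}=N^2s^2/r^2$, we find

$$2I=\int24z^2M_{zz}-(r^2+12z^2)M_{rr}-(11r^2+12z^2)M_{\theta\theta}<24Z-11N^2\int s^2.\tag{14}$$

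The components of $w$ are $(w_\phi,p)=\psi\cos\theta$ and $q=q_0\sin\theta$, with $q_0=Ns(|\mathbf x|^2+R^2)/r$. Replace them by $\psi\cos m\theta$ and $m^{-1}q_0\sin m\theta$, with the same cut-off. The result lies in $H^1$, because $s=O(r^{|N|})$ on the axis and $|N|\geq 2$. The quadratic form changes as follows.

- The cross term $4N\int pq_\theta/r^2$ and the term $\int q_\theta^2/r^2$ are unchanged.
- The rest of $\langle q,Lq\rangle$, which is nonnegative, is divided by $m^2$.
- The $\theta$ derivatives of $(w_\phi,p)$ add at most $\frac12(m^2-1)\Xi$.

By (13) and (14) the total is negative. ∎

As a guide only, consider a thin global ring of core width $\delta$. The equilibrium condition of [3] gives $N^2\int s^2\approx\pi R^3\mu$, with tension $\mu\approx2\pi\eta^2\ln(R/\delta)$. The integrals $Z$ and $\Xi$ are of order $\eta^2R^3$, with no logarithm. We therefore expect (13) to hold at $m=2$ for thin rings. It can be checked directly on any numerical solution.

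## 4 Vorton dynamics

A saddle point can still be stable when $G\neq0$. Our main result is that friction always prevents this.

**Theorem 1.** *Let $\gamma\not\equiv0$.*

*(i) Every vorton has a growing mode $e^{\lambda t}w$, with $\mathrm{Re}\,\lambda>0$ and $w\in H^2$, in sector 0 or 1. Under the hypotheses of Lemma 2 it also has one in sector $m$.*

*(ii) If $g=0$, there is an $\varepsilon_0>0$ such that initial data arbitrarily close to the vorton in $H^2\times H^1$ give solutions of (2) with $\|\phi_t\|\ge\varepsilon_0$ at some later time.*

Every vorton has $\phi_t=0$, whatever its position, orientation or charge. So (ii) is an escape from the whole family.

The key point is that no non-axial oscillation can avoid the absorber.

**Lemma 3.** *Let $\gamma\not\equiv0$, $m\ne0$, and let $\nu,\tau$ be real. If $w$ lies in sector $m$, solves $(-\nu^2+i\nu\tau G+\mathcal H)w=0$, and has $\Gamma w=0$, then $w=0$.*

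*Proof.* We use unique continuation [13]: a solution of $|\Delta w|\le C(|w|+|\nabla w|)$ on $\mathbb R^3$ which vanishes on an open set vanishes identically. In particular, $\phi\neq0$ on a dense set.

On the open set where $\gamma>0$ and $r>0$, we have $w_\phi=a=0$. The $w_\phi$ equation gives $V_{12}\phi\,s\,p=0$ there, so $p=0$. Equation (5) then reduces to

$$\left(\frac{Nm}{r^2}-\tau\omega\nu\right)q=0.$$

The bracket vanishes for at most one value of $r$, so $q=0$ on this set too. Unique continuation gives $w=0$. ∎

*Proof of Theorem 1(i).* Suppose first that $\mathcal H$ has a negative direction in a sector $m\ne0$. In that sector, switch on the gyroscopic term gradually:

$$P_\tau(\lambda)=\lambda^2+\lambda(\Gamma+\tau G)+\mathcal H,\qquad0\le\tau\le1.$$

For $\mathrm{Re}\,\lambda>0$, the real part of $\lambda^{-1}\langle w,(P_\tau+K)w\rangle$ is coercive on $H^1$. Since $K$ is relatively compact, $P_\tau(\lambda)$ is an analytic Fredholm family of index zero. We call $\lambda$ a root if $P_\tau(\lambda)$ has a kernel.

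For $\tau=0$ and real $\lambda$ the operator is self-adjoint. The bottom of its spectrum is negative at $\lambda=0$ and positive for large $\lambda$, while its essential spectrum lies in $[\lambda^2,\infty)$. So there is a positive root at $\tau=0$.

We claim that the roots with $\mathrm{Re}\,\lambda>0$ stay in a compact subset of that half-plane for $0\le\tau\le1$. Let $P_\tau(\lambda)w=0$, normalised by $\langle w,Kw\rangle=1$. The real part of $\bar\lambda\langle w,P_\tau w\rangle=0$ is

$$|\lambda|^2\|w\|^2+\langle w,\mathcal Hw\rangle=-\frac{|\lambda|^2}{\mathrm{Re}\,\lambda}\langle w,\Gamma w\rangle.\tag{15}$$

By (7), the quantities $|\lambda|\|w\|$, $\|\nabla w\|$ and $\|w_\sigma\|$ are bounded, and

$$|\lambda|^2\langle w,\Gamma w\rangle\le\mathrm{Re}\,\lambda.\tag{16}$$

The normalisation bounds $\|w\|$ from below, so $\lambda$ is bounded.

To control small $\lambda$, note that the equation gives $\|\mathcal Hw\|^2\le C|\lambda|^2(1+\langle w,\Gamma w\rangle)$. Combining this with (8) and (15),

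$$|\lambda|^2\|w\|^2+|\lambda|\langle w,\Gamma w\rangle\le C|\lambda|^2\big(1+\langle w,\Gamma w\rangle\big).$$

Hence, for small $|\lambda|$,

$$\langle w,\Gamma w\rangle\le C|\lambda|,\qquad\|w\|\le C.\tag{17}$$

So $w$ is bounded in $H^1$ for all roots. The constants depend on $\gamma$ only through an upper bound for it.

Now suppose that a sequence of roots tends to $i\nu$, with $\nu$ real. Along a subsequence, $\tau$ converges and the modes converge weakly to some $w$. Compactness gives $\langle w,Kw\rangle=1$. Also $\Gamma w=0$, by (16) if $\nu\ne0$ and by (17) if $\nu=0$. The limit contradicts Lemma 3, which proves the claim.

By the operator form of Rouché's theorem [14], the total multiplicity of the roots of an analytic Fredholm family inside a contour is constant under deformations which keep it invertible on the contour. So a root with $\mathrm{Re}\,\lambda>0$ exists at $\tau=1$. This settles case (a) of Lemma 1, and the case of Lemma 2.

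In case (b) we work in sector 0 with real $\lambda>0$. Equation (6) gives $q=-2\omega\lambda(\lambda^2+L)^{-1}p$. The remaining components $(w_\phi,p,a)$ must be annihilated by the self-adjoint operator

$$T(\lambda)=\lambda^2+\lambda\Gamma+\mathcal H+4\omega^2\lambda^2(\lambda^2+L)^{-1},$$

whose last term acts on $p$ only. As $\lambda\to0$, the operator $\lambda^2(\lambda^2+L)^{-1}$ tends strongly to the projection on $s$. The vector in Lemma 1(b) has $p\perp s$, so $T(\lambda)$ has a negative direction for small $\lambda$. On the other hand $T(\lambda)\ge\lambda^2+\mathcal H$. So it is positive for large $\lambda$, and its essential spectrum lies in $[\lambda^2,\infty)$. Its lowest eigenvalue therefore vanishes at some $\lambda>0$. This case does not require $\gamma\not\equiv0$. ∎

*Proof of Theorem 1(ii).* We follow the standard passage from linear to nonlinear instability [15], which uses only the existence of a growing mode.

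With $\mathcal H_+$ in place of $\mathcal H$, equation (4) has a nonnegative, nonincreasing energy, so its solutions grow at most linearly in $H^1\times L^2$. Restoring $K$ is a compact perturbation of the generator. Such a perturbation preserves the essential growth bound, and a growth bound exceeding the essential one is the real part of an eigenvalue [16].

Hence there is a mode $e^{\lambda t}w$ of maximal growth rate $\Lambda=\mathrm{Re}\,\lambda>0$, and the linear propagator is $O(e^{3\Lambda t/2})$. The same bound holds on the domain $H^2\times H^1$ of the generator. This mode has $w_\phi\ne0$. Otherwise $p=0$ as in Lemma 3, and (6) gives $(\lambda^2+L)q=0$, so $q=0$.

The nonlinear remainder in (2) is smooth and of quadratic order as a map from $H^2$ to $H^1$. Take the initial data of $\epsilon\,\mathrm{Re}(e^{\lambda t}w)$ as the perturbation. By Duhamel's formula and a continuity argument, the true perturbation differs from this linear one by $O(\epsilon^2e^{2\Lambda t})$, as long as $\epsilon e^{\Lambda t}$ stays below a fixed constant.

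Every time interval of a suitable fixed length contains a $t$ with $\|\mathrm{Re}(\lambda e^{\lambda t}w_\phi)\|\ge ce^{\Lambda t}$. Choose such a $t$ with $\epsilon e^{\Lambda t}$ comparable to a small constant $b$. Then $\|\phi_t\|\ge c'b-Cb^2>0$, independently of $\epsilon$. ∎

We now remove the friction. In the global model, Goldstone waves of every frequency can carry energy to infinity, and they can take the place of the absorber. Call a nonzero finite-energy solution $e^{i\nu t}w$ of (4), with $\nu$ real, *accidental* if it is not a static translation or tilt of the vorton.

**Theorem 2.** *Let $g=0$ and $\gamma\equiv0$. Every vorton either has a growing mode, and is nonlinearly unstable as in Theorem 1(ii), or has an accidental mode in sector 1. Under the hypotheses of Lemma 2, sector $m$ also contains a growing or an accidental mode.*

*Proof.* Case (b) of Lemma 1 has been dealt with. In a sector $m\ne0$ with a negative direction, apply Theorem 1 with constant frictions $\gamma_k\to0$. By the uniform bounds above, along a subsequence $\lambda_k\to\lambda$ and $w_k\rightharpoonup w\ne0$ in $H^1$. The limit $e^{\lambda t}w$ solves the frictionless equation, with $\mathrm{Re}\,\lambda\ge0$. This proves the theorem unless $m=1$ and $\lambda=0$.

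In that remaining case, suppose that the finite-energy kernel $\mathcal N$ of $\mathcal H$ in sector 1 contains only translations and tilts. We derive a contradiction.

Write $w_k=\zeta_k+\lambda_kv_k$, with $\zeta_k\in\mathcal N$ and $v_k$ orthogonal to $\mathcal N$ with weight $K$. The mode equation and (15) give

$$\mathcal Hv_k=-(\lambda_k+\Gamma_k+G)w_k,\qquad\langle v_k,\mathcal Hv_k\rangle\le-\|w_k\|^2.$$

The $v_k$ are bounded in the norm $\langle v,\mathcal H_+v\rangle^{1/2}$. Otherwise, after normalisation, a subsequence would converge weakly to an element of $\mathcal N$ orthogonal to $\mathcal N$. That element would be nonzero, since the inequality gives $\langle v_k,Kv_k\rangle\ge\langle v_k,\mathcal H_+v_k\rangle$. So there is a weak limit $v$, and by lower semicontinuity

$$\mathcal Hv=-Gw,\qquad\langle v,\mathcal Hv\rangle\le-\|w\|^2<0.\tag{18}$$

The first equation implies $\langle\zeta,Gw\rangle=0$ for all $\zeta\in\mathcal N$. For Euclidean Killing fields $X,X'$,

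$$\langle X\cdot\nabla u,\;G\,X'\cdot\nabla u\rangle=\omega\,\mathrm{Im}\int\bar\sigma\,[X,X']\cdot\nabla\sigma .$$

This vanishes if either field is a translation, because the vorton has no momentum. It equals $\pm\omega N\int s^2$ for the two tilts. So either $\omega=0$ or $w$ is a pure translation. In both cases $Gw=G(\mathbf c\cdot\nabla u)$ for a constant vector $\mathbf c$.

The phase mode $\zeta_0=(0,i\sigma)$ satisfies $\mathcal H\zeta_0=0$. It follows that (18) is solved by $v=\omega(\mathbf c\cdot\mathbf x)\zeta_0$, uniquely modulo $\mathcal N$. Then $\langle v,\mathcal Hv\rangle=\omega^2|\mathbf c|^2\int s^2\ge0$, which contradicts (18). ∎

Some limits of these results should be stated.

- An accidental mode with $\nu\neq0$ must emit no Goldstone radiation in any of infinitely many partial waves. We expect accidental modes to be exceptional, but have not excluded them.
- For $g>0$ all fields are massive, and we make no claim about the strictly frictionless dynamics.
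- Our theorems concern every solution of the form (3). For the existence of such solutions we rely on the numerical work cited above.
- An electromagnetically charged condensate is not covered, since its long-range fields spoil the cancellation in (12).

## 5 Conclusions and discussion

Circular vortons with a neutral condensate are never energy minima at fixed charge, and all of them become exponentially unstable under arbitrarily weak friction on the vortex field. In the global model of [3], with either potential, an absorbing layer at any distance is enough. In empty space only an accidental bound state could save them.

This is consistent with the long lifetimes seen in [3, 6, 7]. Those evolutions were conservative and of finite duration, and we have given no lower bound on the growth rate. They can be read as evidence of gyroscopic metastability. For cosmology, the relevant quantity is then a classical lifetime, set by plasma friction or Goldstone emission through (15). Computing that lifetime, and finding the end state of the instability, remain open.

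## References

[1] E. Witten, Nucl. Phys. B 249, 557 (1985).

[2] R. L. Davis and E. P. S. Shellard, Nucl. Phys. B 323, 209 (1989).

[3] Y. Lemperiere and E. P. S. Shellard, Phys. Rev. Lett. 91, 141601 (2003), hep-ph/0305156.

[4] E. Radu and M. S. Volkov, Phys. Rept. 468, 101 (2008).

[5] R. A. Battye and P. M. Sutcliffe, Nucl. Phys. B 814, 180 (2009).

[6] J. Garaud, E. Radu and M. S. Volkov, Phys. Rev. Lett. 111, 171602 (2013).

[7] R. A. Battye and S. J. Cotterill, arXiv:2111.07822; R. A. Battye, S. J. Cotterill and J. A. Pearson, arXiv:2112.08066.

[8] B. Carter and X. Martin, Ann. Phys. 227, 151 (1993).

[9] J. Hersch, C. R. Acad. Sci. Paris A 270, 1645 (1970); H. B. Lawson and J. Simons, Ann. Math. 98, 427 (1973); Y. L. Xin, Duke Math. J. 47, 609 (1980).

[10] A. Bloch, P. S. Krishnaprasad, J. E. Marsden and T. S. Ratiu, Ann. Inst. H. Poincaré Anal. Non Linéaire 11, 37 (1994); A. A. Shkalikov, Oper. Theory Adv. Appl. 87, 358 (1996).

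[11] S. Chandrasekhar, Phys. Rev. Lett. 24, 611 (1970); J. L. Friedman and B. F. Schutz, Astrophys. J. 222, 281 (1978).

[12] S. Cuccagna and M. Maeda, arXiv:1508.03146.

[13] N. Aronszajn, J. Math. Pures Appl. 36, 235 (1957).

[14] I. C. Gohberg and E. I. Sigal, Math. USSR Sbornik 13, 603 (1971).

[15] J. Shatah and W. Strauss, Contemp. Math. 255, 189 (2000).

[16] K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations* (Springer, 2000), section IV.2.
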